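# A (Few) Polygon Representation of All Cuts Below 3/2 Times the Minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for any $\epsilon>0$, every connected weighted graph has $O(\epsilon^{-1}\log(n/\epsilon))$ cyclic orders of its vertices such that each cut within a factor $\frac32-\epsilon$ of the minimum is an interval in one of them. The orders can be found in deterministic polynomial time. The threshold is sharp: at the factor $\frac32$, some graphs need $\Omega(n)$ orders. The polygon representation of Benczúr and Goemans stops at $\frac65$, and Karlin, Klein and Oveis Gharan asked for a compact representation up to $\frac43$.

We also answer their question about inside atoms. A near minimum cut can send about half of its weight to the inside atoms of its polygon, although it sends very little to any one of them.

## 1 Introduction

The minimum cuts of a graph are represented by a cactus [DKL76]. Benczúr and Goemans [Ben95, BG08] extended this to cuts below $\frac65$ times the minimum, which they represent by diagonals of polygons. Their representation is the main structural tool in the proof by Karlin, Klein and Oveis Gharan [KKO22] that the subtour LP for metric TSP has integrality gap below $\frac32$. It has since been used to construct thin trees for near minimum cuts [KOY26].

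Counting suggests that polygons should be useful past $\frac65$. A polygon has $O(n^2)$ diagonals, and the number of cuts remains $O(n^2)$ below the factor $\frac43$ [NNI97], and even below $\frac32$ [HW96]. Following [BG08], the conclusion of [KKO22] asks for a compact representation of the cuts below $\frac43$ times the minimum. We give one that extends to any factor below $\frac32$, at the price of using several polygons.

Let $\lambda>0$ be the minimum cut value of an $n$-vertex graph with nonnegative rational weights $w$. A set $\emptyset\ne S\subsetneq V$ is an *$\alpha$-minimum cut* if $w(\delta(S))\le\alpha\lambda$. It is an *interval* of a cyclic order if its vertices are consecutive. Equivalently, when the vertices label the sides of a polygon in that order, $S$ is cut off by a segment joining two corners.

**Theorem 1.1.** *Let $0<\epsilon\le\frac12$. In deterministic polynomial time one can find at most $\lceil \frac2\epsilon\ln\frac{n^2}{\epsilon}\rceil$ cyclic orders of $V$ such that every $(\frac32-\epsilon)$-minimum cut is an interval in one of them.*

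*On the other hand, for infinitely many $n$ there is an $n$-vertex graph whose $\frac32$-minimum cuts require at least $2n/27$ cyclic orders.*

This falls short of the main problem left by [KKO22], which is to bring the integrality gap down toward the conjectured $\frac43$. **We do not improve the integrality gap.** Our results address the two questions about near minimum cuts in the conclusion of that paper.

### 1.1 Other Consequences

**A consequence of the 4/3 conjecture.** Let $x=2w/\lambda$. If the subtour LP has integrality gap at most $\gamma$, then $\gamma x$ dominates a convex combination of connected spanning Eulerian multigraphs [Goe95, CV04]. Such a multigraph crosses each cut a positive even number of times. So a random one crosses a given $\alpha$-minimum cut exactly twice with probability at least $2-\gamma\alpha$, and the cut is then an interval of the shortcut tour.

With the bound of [KKO22], this argument reaches slightly past $\alpha=\frac43$. To reach every $\alpha<\frac32$ it would need the full $\frac43$ conjecture. Theorem 1.1 obtains that range unconditionally.

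**Steiner cuts.** For a set $R$ of at least two terminals, let $\lambda_R>0$ be the least weight of a cut with terminals on both sides.

**Corollary 1.2.** *There are at most $\lceil \frac2\epsilon\ln\frac{|R|^2}{\epsilon}\rceil$ cyclic orders of $R$ such that whenever $\emptyset\ne S\cap R\ne R$ and $w(\delta(S))\le(\frac32-\epsilon)\lambda_R$, the set $S\cap R$ is an interval in one of them.*

### 1.2 New techniques and contributions

**From tours to cuts.** In [KKO22], polygons are used to analyze a TSP algorithm. Here a TSP algorithm is used to build polygons.

The closest earlier work is Karger's [Kar00]. His tree packing argument shows that a cut in our range is crossed at most twice by a random spanning tree, with probability $\Omega(\epsilon)$. This already gives a short encoding of each cut by tree edges. What we add is the interval structure, which comes from applying Wolsey's analysis [Wol80] of the Christofides–Serdyukov algorithm [Chr76, Ser78] to each tree separately. The idea of viewing near minimum cuts as intervals of a tour also appears in [KKO21], for the average of an LP solution and an optimal tour.

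**Edges to inside atoms.** The Benczúr–Goemans representation places some sets of vertices, the *inside atoms*, in the interior of a polygon (see Section 4). Normalize the minimum cut to $2$, and consider the cuts of weight below $2+\eta$. The other question in [KKO22] is whether every cut of a polygon sends only $O(\eta)$ weight to the inside atoms. This is false in total but true for each atom.

**Theorem 1.3.** *Let $0<\eta\le\frac15$.*

1. *There is a fractionally $2$-edge-connected graph $(V,E,x)$, a connected component $\mathcal C$ of its $\eta$-near min cuts, and a set $S\in\mathcal C$ consisting of outside atoms, such that $x(E(S,I))\ge1$. Here $I$ is the union of the inside atoms of $\mathcal C$.*
2. *In any fractionally $2$-edge-connected graph, if $S$ belongs to such a component and $a$ is an inside atom of it that is disjoint from $S$, then $x(E(S,a))\le4\eta$.*

### 1.3 Outline of rest of paper

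Section 2 gives the algorithm and background, and Section 3 explains the main step. Section 4 proves Theorem 1.3. Sections 5 and 6 prove Theorem 1.1 and Corollary 1.2, and do not depend on Section 4.

## 2 Preliminaries

### 2.1 Algorithm

**Algorithm 1 (Random cyclic order).**

1. Set $x=2w/\lambda$.
2. Sample a spanning tree $T$ with $\mathbb P[e\in T]\le x_e$ for all $e$.
3. Let $O$ be the set of odd degree vertices of $T$. Sample an $O$-join $J$ with $\mathbb P[e\in J\mid T]\le x_e/2$ for all $e$.
4. Take an Euler tour of the multigraph $T\uplus J$, keep one occurrence of each vertex, and output the resulting cyclic order.

### 2.2 Notation

For $S\subseteq V$, let $\overline S=V\setminus S$, and let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. For disjoint $A,B\subseteq V$, let $E(A,B)$ be the set of edges between them. For a set of edges $F$, let $x(F)=\sum_{e\in F}x_e$. An *$O$-join* is a set of edges whose odd degree vertices are exactly $O$. When counting cuts we identify $S$ with $\overline S$, so a cyclic order has $\binom n2$ interval cuts.

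We call $(V,E,x)$ *fractionally $2$-edge-connected* if $x(\delta(S))\ge2$ for all $\emptyset\neq S\subsetneq V$. This holds for $x=2w/\lambda$, and we assume it throughout.

### 2.3 Polyhedral background

**Proposition 2.1** ([Tut61, NW61]). *Let $z\ge0$. Suppose that for every partition of $V$ into $k$ parts, the edges between parts have total $z$-weight at least $k-1$. Then there is a distribution over spanning trees with $\mathbb P[e\in T]\le z_e$ for all $e$.*

**Proposition 2.2** ([EJ73]). *Let $|O|$ be even and let $y\ge0$ satisfy $y(\delta(S))\ge1$ whenever $|S\cap O|$ is odd. Then there is a distribution over $O$-joins with $\mathbb P[e\in J]\le y_e$ for all $e$.*

For rational input, both distributions can be computed explicitly, with polynomial support, in polynomial time [GLS88].

The edges between the parts of a partition into $k\ge2$ sets have $x$-weight at least $\frac12\cdot 2k=k$. Also, $x/2$ has weight at least $1$ on every cut. So steps 2 and 3 are possible. The multigraph in step 4 is connected and has even degrees, so the algorithm is well defined.

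### 2.4 Near Min Cuts

A set $\emptyset\ne S\subsetneq V$ is an *$\eta$-near min cut* if $x(\delta(S))<2+\eta$. Two sets $A,B$ *cross* if $A\cap B$, $A\setminus B$, $B\setminus A$ and $\overline{A\cup B}$ are all nonempty. By submodularity, the union of two crossing $\eta$-near min cuts is a $2\eta$-near min cut. We say $S$ *splits* $A$ if $A\cap S$ and $A\setminus S$ are both nonempty.

The next lemma is the estimate used in [KKO22] for cuts crossed on both sides.

**Lemma 2.3.** *Let $S,A,B$ be $\eta$-near min cuts, where $A\cap B=\emptyset$ and $S$ splits both $A$ and $B$. Then the edges of $\delta(S)$ with an endpoint outside $A\cup B$ have total weight at most $2\eta$.*

*Proof.* We have
$$2x(E(A\cap S,A\setminus S))=x(\delta(A\cap S))+x(\delta(A\setminus S))-x(\delta(A))\ge2-\eta,$$
and likewise for $B$. So the edges of $\delta(S)$ lying within $A$ or within $B$ have total weight at least $2-\eta$. The remaining edges of $\delta(S)$ have weight at most $(2+\eta)-(2-\eta)$. ∎

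## 3 Proof Overview

A cut is an interval of the output order if $T\uplus J$ crosses it exactly twice. An $\alpha$-minimum cut is crossed at most $2\alpha$ times in expectation by $T$, and at most $\alpha$ times by $J$. Adding these gives $3\alpha$, which is below $4$ only when $\alpha<\frac43$.

We do better by rounding the two counts separately. If $\alpha<\frac32$, then with positive probability $T$ crosses the cut at most twice. The bound on $J$ holds *for every fixed tree*, so conditioning on this event costs nothing, and with positive probability $J$ crosses at most once. The total is then at most $3$. Since it is positive and even, it equals $2$.

## 4 Polygon Representation

### 4.1 Basics

Fix $0<\eta\le\frac15$. Form a graph on the $\eta$-near min cuts in which crossing cuts are adjacent, and let $\mathcal C$ be a connected component with more than one cut. We include both sides of each cut in $\mathcal C$. The *atoms* of $\mathcal C$ are the classes of vertices that no member of $\mathcal C$ separates.

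For $k\ge4$, sets $C_1,\dots,C_k$ form a *$k$-cycle* if cyclically consecutive sets cross, all other pairs are disjoint, and their union is not $V$.

The polygon representation classifies each atom as *inside* or *outside*, and arranges the outside atoms in a cyclic order. For a union of atoms $A$, let $\mathrm{Out}(A)$ be the set of its outside atoms. We use the following results from [BG08] and [KKO22, Section 4].

- **(P1)** For $S\in\mathcal C$, the set $\mathrm{Out}(S)$ is an interval containing at least two atoms.
- **(P2)** An atom is inside if and only if it is disjoint from all members of some $k$-cycle in $\mathcal C$. Every such cycle has $k\ge5$.
- **(P3)** For every $k$-cycle in $\mathcal C$ and every two adjacent outside atoms, some member of the cycle contains both atoms.
- **(P4)** Let $A,B$ be unions of atoms that are $\frac25$-near min cuts, each containing an outside atom. If $A,B$ cross, then so do $\mathrm{Out}(A),\mathrm{Out}(B)$. If $\mathrm{Out}(A)=\mathrm{Out}(B)$ and some atom lies in neither set, then $A=B$.

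**Lemma 4.1.** *Let $A,B$ be as in (P4). If $\mathrm{Out}(A)\subseteq\mathrm{Out}(B)\ne\mathrm{Out}(V)$, then $A\subseteq B$.*

*Proof.* Some outside atom lies in both sets, and some outside atom lies in neither. By (P4) the sets do not cross, so one contains the other. If $B\subseteq A$, they have the same outside atoms, and (P4) gives $A=B$. ∎

### 4.2 A cut with heavy edges to inside atoms

We start from a unit cycle and spread one of its edges thinly over many hubs. Spreading a unit of weight over long edges is an idea from an example of [OSS11] discussed in [KKO22]. The hubs imitate the center of a wheel, which is the standard example of an inside atom.

*Proof of Theorem 1.3(1).* Choose an integer $r>2/\eta$, and let $m=2r$ and $N=rm$. Take a path $v_0,v_1,\dots,v_{N+1}$ with edges of weight $1$. For $1\le i\le r$, let
$$Q_i=\{v_{(i-1)m+1},\dots,v_{im}\}.$$
Add a vertex $h_i$, joined by edges of weight $1/r$ to every vertex of $Q_i\cup\{v_0,v_{N+1}\}$.

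First we check that every cut has weight at least $2$.

- A cut separating $v_0$ from $v_{N+1}$ contains a path edge, and one edge of each of the $r$ paths $v_0,h_i,v_{N+1}$.
- Any other cut that splits the path contains two path edges.
- A cut that does not split the path separates some $h_i$ from $Q_i$, so it has weight at least $m/r=2$.

Since $x(\delta(v_0))=2$, the minimum cut is exactly $2$.

Let $B_j=\{v_j,v_{j+1}\}$ for $0\le j\le N$, and let $Z_i=Q_i\cup\{h_i\}$. The cuts $B_0$ and $B_N$ have weight $2+1/r$. All other $B_j$, and all $Z_i$, have weight $2+2/r$. So these are all $\eta$-near min cuts. Each $B_j$ with $j<N$ crosses $B_{j+1}$, and $Z_i$ crosses both $B_{(i-1)m}$ and $B_{im}$. Hence they all lie in one component $\mathcal C$.

For each $i$, consider the sequence
$$B_{(i-1)m},\ B_{(i-1)m+1},\ \dots,\ B_{im},\ \overline{Z_i}.$$
Cyclically consecutive members cross. Nonconsecutive sets $B_j$ are disjoint. Every $B_j$ in the sequence except the first and last lies in $Q_i$, and so is disjoint from $\overline{Z_i}$. The union of the sequence is $V\setminus\{h_i\}$. Therefore the sequence is an $(m+2)$-cycle and $\{h_i\}$ is an atom. By (P2), it is an inside atom.

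Finally, take $S=B_0$. It has two vertices, so by (P1) both are outside atoms. The edges from $v_0$ to $h_1,\dots,h_r$ have total weight $1$, which gives $x(E(S,I))\ge1$. ∎

### 4.3 Edges to a single inside atom

*Proof of Theorem 1.3(2).* By (P2), there is a $k$-cycle $C_1,\dots,C_k$ in $\mathcal C$ that avoids $a$, with $k\ge5$. Each $C_i$ splits the disjoint sets $C_{i-1}$ and $C_{i+1}$. So Lemma 2.3 gives
$$x(E(C_i,a))\le2\eta\qquad\text{for all }i.\tag{1}$$

At each of the two ends of the interval $\mathrm{Out}(S)$ there is a pair of adjacent outside atoms, one in $S$ and one in $\overline S$. By (P3), choose $C_i$ containing the first pair and $C_j$ containing the second. Then $S$ splits both $C_i$ and $C_j$. If they are disjoint, Lemma 2.3 gives $x(E(S,a))\le2\eta$.

Otherwise $C_i$ and $C_j$ are equal or consecutive. Their union $U$ is a $2\eta$-near min cut, and by (P1) and (P4), $\mathrm{Out}(U)$ is an interval. Since $k\ge5$, some member of the cycle is disjoint from $U$. So $\mathrm{Out}(\overline U)$ is a nonempty interval.

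This interval avoids both chosen pairs, so it lies entirely in $\mathrm{Out}(S)$ or entirely in $\mathrm{Out}(\overline S)$. Thus $\mathrm{Out}(U)$ contains $\mathrm{Out}(\overline S)$ or $\mathrm{Out}(S)$. By Lemma 4.1, $U$ contains $\overline S$ or $S$. The first is impossible because $a\subseteq\overline S\setminus U$. Hence $S\subseteq C_i\cup C_j$, and (1) gives $x(E(S,a))\le4\eta$. ∎

## 5 Proof of the main theorem

### 5.1 A preliminary lemma

**Lemma 5.1.** *If $T\uplus J$ has exactly two edges in $\delta(S)$, counted with multiplicity, then $S$ is an interval of the order output by Algorithm 1.*

*Proof.* Read cyclically, the Euler tour consists of one stretch in $S$ followed by one stretch in $\overline S$. Deleting repeated occurrences of vertices preserves this property. ∎

### 5.2 Main theorem

**Theorem 5.2 (Main theorem).** *Let $1\le\alpha<\frac32$. Every $\alpha$-minimum cut is an interval of the order output by Algorithm 1 with probability at least*
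$$(3-2\alpha)\left(1-\frac\alpha2\right).$$

For example, the probability is at least $\frac19$ when $\alpha=\frac43$.

*Proof.* Fix an $\alpha$-minimum cut $S$, so $x(\delta(S))\le2\alpha$. Let $X=|T\cap\delta(S)|$ and $Y=|J\cap\delta(S)|$. Then $X\ge1$, the sum $X+Y$ is even, and
$$\mathbb E[X]\le2\alpha,\qquad \mathbb E[Y\mid T]\le\alpha\quad\text{for every }T.$$

Write $p_i=\mathbb P[X=i]$. From $2\alpha\ge p_1+2p_2+3(1-p_1-p_2)$ we get
$$2p_1+p_2\ge3-2\alpha.\tag{2}$$

Now fix $T$ and consider two cases.

**Case 1: $X=1$.** Then $Y$ is odd, so $\alpha\ge1+2\,\mathbb P[Y\ge3\mid T]$. Using $\alpha\ge1$,
$$\mathbb P[Y=1\mid T]\ge\frac{3-\alpha}{2}\ge2\left(1-\frac\alpha2\right).$$

**Case 2: $X=2$.** Then $Y$ is even, so $\alpha\ge2\,\mathbb P[Y\ge2\mid T]$. Therefore
$$\mathbb P[Y=0\mid T]\ge1-\frac\alpha2.$$

Averaging over $T$ and applying (2),
$$\mathbb P[X+Y=2]\ge(2p_1+p_2)\left(1-\frac\alpha2\right)\ge(3-2\alpha)\left(1-\frac\alpha2\right).$$
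The theorem follows from Lemma 5.1. ∎

## 6 Putting everything together

### 6.1 Proof of Theorem 1.1 using Theorem 5.2

Let $\mathcal N$ be the family of $(\frac32-\epsilon)$-minimum cuts. By Theorem 5.2, each is an interval of the random order with probability at least $\epsilon(\frac12+\epsilon)\ge\epsilon/2$. An order has $\binom n2$ interval cuts, so taking expectations gives
$$|\mathcal N|\le\frac2\epsilon\binom n2<\frac{n^2}{\epsilon}.$$

By Section 2.3, we can list in polynomial time the trees used in step 2 and, for each tree, the joins used in step 3. Fix one Euler tour and one shortcutting for each pair. This gives a polynomial list of orders that supports the output distribution. Every cut of $\mathcal N$ is an interval in some listed order, so we can find $\mathcal N$ by computing the weights of all their intervals.

Now repeatedly choose the listed order that covers the most cuts of $\mathcal N$ not yet covered. By averaging, it covers at least an $\epsilon/2$ fraction of them. After $t$ rounds, fewer than $(n^2/\epsilon)e^{-\epsilon t/2}$ cuts remain. Hence none remain once $t\ge\frac2\epsilon\ln\frac{n^2}\epsilon$. No order is chosen twice, so the running time is polynomial.

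For the lower bound, join two vertices by three internally disjoint paths, each with $m\ge2$ edges of weight $1$. Then $n=3m-1$ and $\lambda=2$. Choosing one edge from each path gives $m^3$ distinct cuts of weight $3$. The number of orders needed is therefore at least
$$\frac{m^3}{\binom n2}\ge\frac{(n/3)^3}{n^2/2}=\frac{2n}{27}.\qquad∎$$

### 6.2 Proof of Corollary 1.2

Scale the weights to even integers and view the graph as an Eulerian multigraph. *Splitting off* two edges $uv,vu'$ at $v$ means replacing them by $uu'$. By Mader's theorem [Mad78], all edges at any vertex of an Eulerian multigraph can be split off in pairs while preserving the edge connectivity between every two other vertices.

Do this at every nonterminal, discarding loops. The result is a graph on $R$ with minimum cut $\lambda_R$. Splitting off never increases a cut, so the weight of $S\cap R$ in the new graph is at most the original weight of $S$. Now apply Theorem 1.1. ∎

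## 7 Conclusion

We end with some questions.

**Open Directions Related to Structure of Near Min Cuts.**

- For fixed $\epsilon$, does a constant number of cyclic orders suffice? We know of no lower bound that grows with $n$.
- The count of [HW96] is uniform over all factors strictly below $\frac32$. Can the dependence on $\epsilon$ in Theorem 1.1 be removed as well?

**Open Directions Related to TSP.** If $x$ solves the subtour LP, then $x/3$ can violate a parity correction constraint only on a cut of weight below $3$. These are the cuts treated here, up to the margin $\epsilon$. Can their interval structure be used to repair those constraints cheaply?
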